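\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{\Large\bf A short proof of uniqueness and radial nondegeneracy of nodal states for a mixed-power scalar field equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract}---We study the equation
$$-\Delta u+u+\lambda|u|^{q-1}u=\mu|u|^{p-1}u\quad\text{in }\R^n,\qquad u(x)\to0\quad\text{as }|x|\to\infty,$$
for $n\ge3$, $1<q<p<(n+2)/(n-2)$ and $\lambda,\mu>0$. Cheng and Wang proved that it has exactly one radial solution with $u(0)>0$ and a prescribed number of nodes, and that this solution is radially nondegenerate. We give a short proof. An identity for a corrected Wronskian carries a sign condition from each critical point of the profile to the next. The proof needs no comparison of arcs at equal amplitudes and no compactness or continuation in a parameter. It also covers $\lambda=0$, so Tang's pure-power theorem is reproved rather than used.
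\end{quote}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{pde}
\begin{cases}
-\Delta u+u+\lambda|u|^{q-1}u=\mu|u|^{p-1}u,&x\in\R^n,\\[1mm]
u(x)\to0,&|x|\to\infty,
\end{cases}
\end{equation}
in the range
\begin{equation}\label{range}
n\ge3,\qquad 1<q<p<\frac{n+2}{n-2},\qquad\lambda\ge0,\qquad\mu>0.
\end{equation}
A \emph{bound state} is a nonzero radial classical solution, and its \emph{nodes} are the zeros of its profile in $(0,\infty)$. Bound states give standing waves of a Schr\"odinger equation in which a focusing power competes with a lower defocusing one.

Existence has long been understood. Berestycki and Lions \cite{BL} found infinitely many radial solutions. Jones and K\"upper \cite{JK} and McLeod, Troy and Weissler \cite{MTW} obtained solutions with any given number of nodes. Uniqueness of the positive solution is also classical. For $\lambda=0$ it is due to Coffman \cite{Coffman} in the three-dimensional cubic case and to Kwong \cite{Kwong} in general; see also McLeod \cite{McLeod}. For $\lambda>0$ it follows from the criterion of Serrin and Tang \cite{ST}.

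Uniqueness of sign-changing states came much later. After partial results by Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{CGY}, Ao, Wei and Yao \cite{AWY}, and Cohen, Li and Schlag \cite{CLS}, Tang \cite{Tang} settled the case $\lambda=0$. His method has been adapted to sublinear and logarithmic equations \cite{ZZ,LSZ} and to spherically symmetric manifolds \cite{Bad}. Guo, Ji and Luo \cite{GJL} treated \eqref{pde} for small $\lambda$, and Cheng and Wang \cite{CW} proved uniqueness and radial nondegeneracy for every $\lambda>0$. Our purpose is to give a simpler proof of their theorem.

The main difficulty is to control the variation $v=\partial u/\partial u(0)$ between consecutive critical points $c<d$ of $u$. Following Tang, one uses the Wronskian $T_a$ of $ru'+au$ and $v$, and a ``bridge'' $B_a$ obtained from it by adding a multiple of $v/u'$. For suitable $a$, the bridge is monotone after the zero $\tau$ of $v$, but it need not be monotone before $\tau$. In \cite{Tang,Bad,CW}, the possible loss is recovered by pairing points of equal amplitude on the two sides of the node, and by a separate integral estimate.

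We remove this loss at its source. The bridge has $u'^2=2(E-F(u))$ in a denominator, where $E$ is the energy and $F$ the potential. On $(c,\tau)$ we replace $E$ in that denominator by the constant $E(\tau)$, and we choose $a$ so that the singularity cancels. The derivative of the resulting function is a sum of two nonnegative terms, displayed in \eqref{key}. The rest of the passage from $c$ to $d$ then takes two brief first-zero arguments.

The second task is to deduce uniqueness. In \cite{CW} this is done by compactness and by continuation to $\lambda=0$, where Tang's theorem is invoked. Our comparison applies to every shooting solution up to any of its zeros. Hence all nodes move inwards as $u(0)$ increases, and a standard shooting argument finishes the proof.

Several ingredients are borrowed. Wronskians with $ru'+au$, the location of a zero of $v$ by Sturm comparison, and the final shooting argument belong to the method of \cite{Coffman,Kwong,McLeod}. The quotient $g$, the bridges, the positivity of the Pohozaev function, and the induction on the sign of $T_{g(u)}$ at critical points come from \cite{Tang}. Our treatment of the tail follows \cite[Section 6.2]{CW}, and the monotonicity of $sf'(s)/f(s)$ is the condition of \cite{ST}. To our knowledge, identity \eqref{key} and its use at the energy level $E(\tau)$ are new. Apart from standard ODE theory and elliptic regularity, the main theorem relies on one quoted result, the existence theorem of \cite{MTW}.

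Section 2 contains the statements and Section 3 the elementary identities. Section 4 carries the comparison across a node. Radial nondegeneracy is proved in Section 5 and uniqueness in Section 6. Appendix A treats the plane.

\section{Main results}

Assume \eqref{range}. The following theorem is \cite[Theorem 2.1]{CW}, with the cases $\lambda=0$ and $k=0$ included.

\begin{theorem}\label{main}
For each integer $k\ge0$, problem \eqref{pde} has exactly one bound state $u$ with $u(0)>0$ and exactly $k$ nodes. The nodes are simple, $|u(r)|<u(0)$ for $r>0$, both $u$ and $u'$ decay exponentially, and $u\in H^1(\R^n)$. The operator
$$L_u=-\Delta+1+\lambda q|u|^{q-1}-\mu p|u|^{p-1}$$
has no nonzero weak kernel element in $H^1_{\rm rad}(\R^n)$.
\end{theorem}

Multiplying $u$ by $\mu^{1/(p-1)}$ reduces the coefficients to $\mu=1$, $\lambda=\eps$. Let $u_{k,\eps}$ be the corresponding state, and let $X$ be the space of continuous radial functions vanishing at infinity, with the supremum norm. We also recover the branch of \cite[Corollary 2.1]{CW}. It plays no part in the proof of Theorem \ref{main}.

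\begin{corollary}\label{branch}
The map $\eps\mapsto u_{k,\eps}$ is of class $C^1$ from $[0,\infty)$ to $X$. It is continuous with values in $H^1(\R^n)$ and in $C^1([0,A])$ for each $A>0$.
\end{corollary}

\section{Structure and auxiliary identities}

Put
$$f(s)=-s-\lambda|s|^{q-1}s+\mu|s|^{p-1}s,\qquad F(s)=\int_0^sf(t)\,dt.$$
The function $f$ is odd and $C^1$, and $f(s)/s^q$ increases strictly from $-\infty$ to $+\infty$ on $(0,\infty)$. Thus $f$ has a single positive zero $b$, and $F$ has a single positive zero $\beta>b$. Both are negative before their zeros and positive after them, and $F$ increases on $[b,\infty)$.

For $\alpha>0$, let $u=u(\cdot,\alpha)$ and $v=\partial_\alpha u$ solve
\begin{align}
u''+\frac{n-1}{r}u'+f(u)&=0,& u(0)&=\alpha,& u'(0)&=0,\label{ode}\\
v''+\frac{n-1}{r}v'+f'(u)v&=0,& v(0)&=1,& v'(0)&=0.\label{var}
\end{align}
The energy
$$E=\frac{u'^2}{2}+F(u),\qquad E'=-\frac{n-1}{r}u'^2,$$
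is nonincreasing, so the solutions are global. The pair $(u,u')$ is $C^1$ in $\alpha$ on bounded intervals. All zeros of $u$ and $v$ are simple, by uniqueness for the Cauchy problem.

In this section and the next, \emph{$Z$ is either a zero of $u$, or $Z=\infty$ and $u$ is a bound state}.

\subsection{Energy and tails}

Set $s_0=\mu^{-1/(p-1)}\le b$ and $\gamma=\sqrt{(p-1)/(p+1)}$.

\begin{lemma}\label{energy}
We have $E>0$ on $[0,Z)$ and $|u|<\alpha$ on $(0,Z)$. In $[0,Z)$ there are finitely many critical points $c_i$ and zeros $z_i$, and
$$0=c_0<z_1<c_1<\dots<z_m<c_m<z_{m+1}:=Z,\qquad |u(c_i)|>\beta.$$
If $Z=\infty$ and $|u|<s_0$ on $[R,\infty)$, then
\begin{equation}\label{decay}
|u'(r+1)|\le|u(r)|\le s_0e^{-\gamma(r-R)}\qquad(r\ge R).
\end{equation}
In particular, for a bound state, $u$, $u'$ and $u''$ decay exponentially.
\end{lemma}

\begin{proof}
If $Z<\infty$, then $E\ge E(Z)>0$. If $Z=\infty$, then $E$ converges, hence so does $u'^2$, and both limits vanish because $u\to0$. If $E$ vanished at a finite radius, $u$ would be constant, hence zero, from there on. So $E>0$ in this case too.

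At a critical point, $F(u)=E>0$. Therefore $|u|>\beta$ and $uu''<0$ there. Each nodal interval thus contains exactly one critical point. A bound state eventually satisfies $|u|<\beta$, so it has finitely many nodal intervals. The inequality $F(u(r))\le E(r)<F(\alpha)$ gives $|u(r)|<\alpha$.

In the situation of \eqref{decay} we have $R>c_m$, and by symmetry we may assume $u>0>u'$ on $[R,\infty)$. There $u'^2>-2F(u)\ge\gamma^2u^2$, which gives the second inequality. Since $f(u)<0$, equation \eqref{ode} shows that $u''>0$, which gives the first.
\end{proof}

We call $(c_i,z_{i+1})$ an \emph{incoming arc} and $(z_i,c_i)$ an \emph{outgoing arc}. On these, $uu'<0$ and $uu'>0$ respectively.

\subsection{Algebra of the weights}

For $a\ge0$ and $\rho>\beta$ define
$$h(s)=sf(s)-2F(s),\qquad H_a(s)=ah(s)-2F(s),\qquad g(\rho)=\frac{2F(\rho)}{h(\rho)}.$$
The functions $h$ and $H_a$ are even.

\begin{lemma}\label{algebra}
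\begin{enumerate}[\rm(i)]
\item If $0\le a<2/(p-1)$, then $H_a$ has exactly one zero in $(0,\infty)$. It is positive before this zero and negative after it.
\item The function $g$ is positive and increasing on $(\beta,\infty)$. Moreover $H_{g(\rho)}(\rho)=0$, and $H_{g(\rho)}\ge0$ on $[-\rho,\rho]$.
\item $f''>0$ on $[b,\infty)$.
\item For $\rho>\beta$, the quotient
$$\psi(s)=\frac{H_{g(\rho)}(s)}{2\,(F(\rho)-F(s))}$$
extends smoothly across $s=\rho$, and $\psi>0$, $\psi'\ge0$ on $(b,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $s>0$,
$$H_a(s)=s^2+\lambda\,\frac{2-a(q-1)}{q+1}\,s^{q+1}-\mu\,\frac{2-a(p-1)}{p+1}\,s^{p+1}.$$
Both fractions are positive, so $H_a(s)/s^{p+1}$ decreases strictly from $+\infty$ to a negative limit.

(ii) We have $h-(p-1)F=\frac{p-1}2s^2+\lambda\frac{p-q}{q+1}s^{q+1}>0$. Hence $h>0$ and $0<g<2/(p-1)$ on $(\beta,\infty)$. Thus (i) applies to $a=g(\rho)$, and the zero is $\rho$. For $\beta<s<\rho$ it gives $h(s)(g(\rho)-g(s))=H_{g(\rho)}(s)>0$.

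(iii) We have $sf''=p(p-1)\mu s^{p-1}-q(q-1)\lambda s^{q-1}$, and $\mu s^{p-1}>\lambda s^{q-1}$ for $s\ge b$.

(iv) On $(b,\infty)$ the ratio
$$\frac{h'(s)}{F'(s)}=\frac{sf'(s)}{f(s)}-1=p-1+\frac{(p-1)s^{1-q}+\lambda(p-q)}{\mu s^{p-q}-s^{1-q}-\lambda}$$
is decreasing. So $h$ is a smooth concave function of the increasing variable $F$. Since $H_{g(\rho)}(\rho)=0$,
$$\psi(s)=1-\frac{g(\rho)}2\,\frac{h(\rho)-h(s)}{F(\rho)-F(s)}.$$
The last quotient is a chord slope of that concave function, so $\psi$ is smooth and nondecreasing. By (i) it is positive on $(b,\rho)$, and hence on $(b,\infty)$.
\end{proof}

\subsection{The Pohozaev function}

\begin{lemma}\label{poho}
The function $P=2r^nE+(n-2)r^{n-1}uu'$ is nonnegative on the closure of each incoming arc.
\end{lemma}

\begin{proof}
By \eqref{ode}, $P'=-2r^{n-1}H_{(n-2)/2}(u)$, and \eqref{range} says that $(n-2)/2<2/(p-1)$. As $|u|$ decreases along the arc, Lemma \ref{algebra}(i) allows $P'$ to change sign only from positive to negative. So $P$ is at least the smaller of its two end values. These are nonnegative, since $P=2r^nE$ at a zero or critical point, and $P(\infty)=0$ for a bound state.
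\end{proof}

\subsection{Variation quantities}

For a constant $a\ge0$, let $\phi=ru'+au$ and $T_a=r^{n-1}(\phi v'-\phi'v)$. By \eqref{ode},
\begin{equation}\label{T}
T_a=r^n\bigl(u'v'+f(u)v\bigr)+(n-2)r^{n-1}u'v+ar^{n-1}(uv'-u'v).
\end{equation}
Since $\Delta\phi+f'(u)\phi=-2f(u)+ah'(u)=H_a'(u)$, we have
\begin{equation}\label{dT}
T_a'=-r^{n-1}H_a'(u)\,v.
\end{equation}

We modify $T_a$ in two ways. First let $\rho>\beta$ and $a=g(\rho)$, and take $\psi$ from Lemma \ref{algebra}(iv). Wherever $u>b$,
\begin{equation}\label{key}
\bigl(T_a+r^{n-1}\psi(u)u'v\bigr)'
=r^{n-1}\Bigl[\psi(u)\bigl(u'v'+f(u)v\bigr)+2\psi'(u)\bigl(E-F(\rho)\bigr)v\Bigr].
\end{equation}
Indeed, $H_a=2\psi\,(F(\rho)-F)$ and $(r^{n-1}u')'=-r^{n-1}f(u)$ give
\begin{align*}
r^{1-n}T_a'&=2\psi fv-2\psi'\,(F(\rho)-F)\,v,\\
r^{1-n}\bigl(r^{n-1}\psi(u)u'v\bigr)'&=\psi\,(u'v'-fv)+\psi'u'^2v,
\end{align*}
and \eqref{key} is the sum of these two lines.

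Second, for any $a\ge0$ and wherever $u'\ne0$, put
$$y=\frac{v}{u'},\qquad B_a=T_a+r^{n-1}H_a(u)\,y.$$
Then \eqref{dT} gives
\begin{equation}\label{dB}
B_a'=H_a(u)\,(r^{n-1}y)'.
\end{equation}
Substituting $v=u'y$ yields $r^{1-n}T_a=\phi u'y'+(auu''-(1+a)u'^2)y$. Adding $H_a(u)y$ and using \eqref{ode}, we obtain
\begin{equation}\label{B}
r^{1-n}B_a=u'(ru'+au)\,y'-\Bigl(2(1+a)E+\frac{(n-1)a}{r}uu'\Bigr)y.
\end{equation}
Both $T_a$ and $B_a$ are affine in $a$. The quantities $E,P,y,T_a,B_a$ are unchanged by the reflection $(u,v)\mapsto(-u,-v)$.

\begin{lemma}\label{gron}
Let $[t_0,t_1)\subset(0,Z)$ contain no critical point of $u$. Suppose that $a=0$, or that $uu'\ge0$ on this interval. If $y(t_0)\ge0$ and $B_a>0$ on $[t_0,t_1)$, then $y$, $y'$ and $(r^{n-1}y)'$ are positive on $(t_0,t_1)$.
\end{lemma}

\begin{proof}
By \eqref{B}, the inequality $B_a>0$ reads $y'>\theta y$ with $\theta$ positive and continuous. Hence $y\exp(-\int\theta)$ is strictly increasing.
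\end{proof}

\section{Comparison across one node}

Call the critical point $c_i$ \emph{good} if
\begin{equation}\label{good}
uv>0\ \text{ on }(z_i,c_i]\qquad\text{and}\qquad T_{g(|u(c_i)|)}(c_i)\ge0.
\end{equation}
For $i=0$ the interval is replaced by $\{0\}$. The origin is good, because $v(0)=1$ and $T_a(0)=0$ for all $a$.

Fix a good critical point $c=c_i$ and write $z=z_{i+1}$. After a reflection we may assume that $u(c)>0$.

\subsection{From a critical point to the zero of the variation}

\begin{lemma}\label{step1}
The variation has a first zero $\tau>c$, with $\tau<z$ and $u(\tau)>b$. Define $\rho>\beta$ by $F(\rho)=E(\tau)$, and put $a=g(\rho)$. Then $T_a(\tau)>0$.
\end{lemma}

\begin{proof}
Let $r_1\le c<r_2$ be the endpoints of the component of $\{r\ge0:u(r)>b\}$ containing $c$. The function $W=r^{n-1}(u'v-(u-b)v')$ satisfies
$$W'=r^{n-1}\bigl((u-b)f'(u)-f(u)\bigr)v.$$
The bracket is positive on $(r_1,r_2)$ by Lemma \ref{algebra}(iii). If $v>0$ on this interval, then $W$ increases strictly although $W(r_1)\ge0\ge W(r_2)$. This is impossible. Since $v>0$ up to $c$ by \eqref{good}, the first zero $\tau$ lies in $(c,r_2)$.

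From $F(\rho)\le E(c)=F(u(c))$ we get $0<a\le g(u(c))$. Now $T_0(c)=c^nf(u(c))v(c)\ge0$ and $T_{g(u(c))}(c)\ge0$. Affine dependence on the index gives $T_a(c)\ge0$.

On $(c,\tau)$ we have $T_0'=2r^{n-1}f(u)v>0$, so $T_0>0$. As $u'v<0$, formula \eqref{T} gives $u'v'+f(u)v>0$. Also $v>0$ and $E\ge F(\rho)$. By Lemma \ref{algebra}(iv), the right side of \eqref{key} is positive on $(c,\tau)$. The term $r^{n-1}\psi(u)u'v$ vanishes at both ends, so $T_a(\tau)>T_a(c)\ge0$.
\end{proof}

We keep $\tau$, $\rho$ and $a$. For $r\ge\tau$ we have $F(u)\le E\le F(\rho)$, and therefore
\begin{equation}\label{below}
|u|\le\rho,\qquad H_a(u)\ge0\qquad(r\ge\tau).
\end{equation}

\subsection{The rest of the incoming arc}

\begin{lemma}\label{step2}
The functions $y$, $y'$, $B_0$ and $B_a$ are positive at every finite point of $(\tau,z]$.
\end{lemma}

\begin{proof}
At $\tau$ we have $y=0$, $B_0=\tau^nu'v'>0$ and $B_a=T_a>0$. As long as $B_0>0$, Lemma \ref{gron} shows that $y$ is positive and increasing, and \eqref{dB} and \eqref{below} show that $B_a$ is nondecreasing. It therefore suffices to exclude a first zero $t\in(\tau,z]$ of $B_0$.

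At such a point, $y>0$ and $B_a>0$, and \eqref{B} gives $ru'^2y'=2Ey>0$. Thus $(r^{n-1}y)'>0$ at $t$. Since
$$0\ge B_0'=-2F(u)(r^{n-1}y)'\quad\text{at }t,$$
we have $F(u(t))\ge0$. Inserting $ru'^2y'=2Ey$ into \eqref{B}, we find that at $t$
$$
r^{1-n}B_a=ay\Bigl(\frac{2Eu}{ru'}-2E-\frac{n-1}{r}uu'\Bigr)
=-ay\Bigl(\frac{P}{r^n}+\frac{2F(u)u}{r|u'|}\Bigr).
$$
This is nonpositive by Lemma \ref{poho}, a contradiction.
\end{proof}

\subsection{The outgoing arc}

\begin{lemma}\label{step3}
If $z<Z$, then the next critical point $d=c_{i+1}$ is good.
\end{lemma}

\begin{proof}
Put $\hat a=g(|u(d)|)$. By \eqref{below}, $0<\hat a\le a$. Lemma \ref{step2} and affine dependence on the index give $B_{\hat a}(z)>0$, and also $y(z)>0$.

On $[z,d)$ we have $uu'\ge0$ and $H_{\hat a}(u)\ge0$. By Lemma \ref{gron} and \eqref{dB}, the function $B_{\hat a}$ is nondecreasing as long as it is positive. Hence $B_{\hat a}\ge B_{\hat a}(z)$ and $y>0$ on all of $[z,d)$. In particular $v<0$ there.

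As $r\uparrow d$, we have $H_{\hat a}(u)=O((d-r)^2)$, while $y=O((d-r)^{-1})$ because $u''(d)\ne0$. So $T_{\hat a}(d)=\lim_{r\uparrow d}B_{\hat a}(r)>0$. Finally, if $v(d)=0$, then $v'(d)>0$, and \eqref{T} gives $T_{\hat a}(d)=\hat a\,d^{n-1}u(d)v'(d)<0$. Therefore $v(d)<0$, and \eqref{good} holds at $d$.
\end{proof}

Induction from the origin shows that every $c_i$ is good. Applying Lemmas \ref{step1} and \ref{step2} at $c_m$ gives the following result.

\begin{proposition}\label{comparison}
If $Z$ is a zero of $u$, then $v(Z)/u'(Z)>0$. If $u$ is a bound state, then $y$, $y'$ and $B_0$ are positive for all large $r$.
\end{proposition}

\section{Radial nondegeneracy}

\begin{proposition}\label{tail}
Let $u$ be a bound state, and reflect $(u,v)$ so that $u>0$ on the last incoming arc. There is a point $R$ of this arc such that
$$f'<0\ \text{ on }[0,u(R)],\qquad v(R)<0,\qquad v'(R)<0.$$
Moreover $v\le v(R)$ on $[R,\infty)$, and $L_u$ has trivial kernel in $H^1_{\rm rad}(\R^n)$.
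\end{proposition}

\begin{proof}
By Proposition \ref{comparison}, for large $r$ we have $v<0$, $B_0>0$ and $B_0'=-2F(u)(r^{n-1}y)'>0$. Hence, by \eqref{B},
$$r^n(u'v'-u''v)=r^nu'^2y'>B_0\ge\text{const}>0$$
for large $r$. If $v'\ge0$ on a half-line, then $v$ is bounded. The left side is then at most $r^n|u''v|$, which tends to zero by Lemma \ref{energy}. So $v'(R)<0$ for arbitrarily large $R$. Since $f'(0)=-1$, we can choose $R$ as stated.

Beyond $R$, and as long as $v<0$, we have $(r^{n-1}v')'=-r^{n-1}f'(u)v<0$. Thus $v'$ stays negative and $v\le v(R)$.

Let $w\in H^1_{\rm rad}(\R^n)$ satisfy $L_uw=0$ weakly. The potential is bounded and continuous, so $w\in C^1(\R^n)$ by elliptic regularity. Its profile solves the equation in \eqref{var} with $w'(0)=0$, whence $w=w(0)v$. As $v\notin L^2(\R^n)$, it follows that $w=0$.
\end{proof}

\section{Uniqueness and the global branch}

\subsection{Proof of the main theorem}

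For existence we use the theorem of McLeod, Troy and Weissler, stated here for odd nonlinearities.

\begin{theoremA}[\cite{MTW}]
Let $n\ge2$, and let $f$ be odd and locally Lipschitz, with primitive $F$, $F(0)=0$. Assume that $f(s)<0$ for small $s>0$, and that there is $\beta>0$ with $F<0$ on $(0,\beta)$ and $f>0$ on $[\beta,\infty)$. Assume also that $f(s)/s^p$ has a finite positive limit as $s\to\infty$, where $p>1$ and $(n-2)p<n+2$. Then, for each integer $k\ge0$, there is $\alpha>0$ such that the solution of \eqref{ode} has exactly $k$ zeros and tends to zero at infinity.
\end{theoremA}

\begin{proof}[Proof of Theorem \ref{main}]
Our $f$ satisfies the hypotheses of Theorem A, so a $k$-node state exists. Its qualitative properties follow from Lemma \ref{energy}, and its nondegeneracy from Proposition \ref{tail}. It remains to prove uniqueness. Let
$$N=\{\alpha>0:\ u(\cdot,\alpha)\text{ has at least }k+1\text{ zeros}\}.$$
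Zeros are simple, so $N$ is open and the $(k+1)$st zero $Z(\alpha)$ is a $C^1$ function on $N$. By Proposition \ref{comparison},
$$\frac{dZ}{d\alpha}=-\frac{v(Z)}{u'(Z)}<0.$$

Suppose that a component of $N$ has a finite right endpoint $\bar\alpha$. Then $Z(\alpha)<A$ as $\alpha\uparrow\bar\alpha$, for some $A$ that we may choose with $u(A,\bar\alpha)\ne0$. The number of zeros in $[0,A]$ is constant for $\alpha$ near $\bar\alpha$. Hence $\bar\alpha\in N$, which is impossible because $N$ is open. So $N$ is empty or has the form $(\alpha_*,\infty)$.

Now let $u=u(\cdot,\alpha)$ be any $k$-node state, so that $\alpha\notin N$. Let $\tilde u=u(\cdot,\tilde\alpha)$ with $\tilde\alpha$ slightly larger than $\alpha$. Multiply $u,\tilde u,v$ by $(-1)^k$, and take $R$ from Proposition \ref{tail}. By $C^1$ dependence on $\alpha$, the function $\tilde u$ has $k$ zeros in $(0,R)$ and $\tilde u(R)>0$, while $w=\tilde u-u$ satisfies $w(R)<0$ and $w'(R)<0$.

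Suppose that $\tilde u>0$ on $[R,\infty)$. As long as $w<0$, we have $0<\tilde u<u\le u(R)$, and so
$$(r^{n-1}w')'=r^{n-1}\bigl(f(u)-f(\tilde u)\bigr)<0.$$
It follows that $w\le w(R)$ on $[R,\infty)$. Since $u\to0$, this makes $\tilde u$ eventually negative, a contradiction. Therefore $\tilde\alpha\in N$ for every $\tilde\alpha>\alpha$ close to $\alpha$. Together with $\alpha\notin N$, this gives $\alpha=\alpha_*$.
\end{proof}

\subsection{Dependence on the coefficient}

\begin{proof}[Proof of Corollary \ref{branch}]
As in \cite[Section 7.1]{CW}, consider the $C^1$ map from $\R\times X$ to $X$ given by
$$\mathcal T(\eps,u)=u-(1-\Delta)^{-1}\bigl(|u|^{p-1}u-\eps|u|^{q-1}u\bigr).$$
At $(\eps_0,u_{k,\eps_0})$, its derivative in $u$ is $I-(1-\Delta)^{-1}V$ with $V\in X$. The operator $(1-\Delta)^{-1}V$ is compact on $X$, as one sees by approximating $V$ with compactly supported functions and using the Arzel\`a--Ascoli theorem. A kernel element is a multiple of $v$ that vanishes at infinity, so it is zero by Proposition \ref{tail}. The implicit function theorem now gives a local $C^1$ curve of solutions $u_\eps$ through $u_{k,\eps_0}$.

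For $\eps\ge0$ near $\eps_0$ we have $u_\eps(0)>0$, and $|u_\eps|<1=s_0$ on a fixed half-line $[R,\infty)$. By Lemma \ref{energy}, this half-line contains no node. The profiles depend continuously on $(\eps,u_\eps(0))$ in $C^1([0,A])$ for each $A$, so $u_\eps$ has exactly $k$ nodes. Theorem \ref{main} gives $u_\eps=u_{k,\eps}$. Continuity in $H^1$ follows from \eqref{decay} by dominated convergence.
\end{proof}

\appendix
\section{The planar case}

For $n=2$, the bound of at most one $k$-node state is derived from \cite{CGY} in \cite[Appendix A]{CW}. The argument above applies directly and includes nondegeneracy.

\begin{proposition}
Theorem \ref{main} holds for $n=2$, $1<q<p<\infty$, $\lambda\ge0$ and $\mu>0$.
\end{proposition}

\begin{proof}
The dimension and the upper bound on $p$ entered in three places. Lemma \ref{step1} used $n-2\ge0$, while Lemma \ref{poho} and Theorem A used $(n-2)p<n+2$. Both inequalities hold when $n=2$.
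\end{proof}

\end{document}
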